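# Identifying racial/ethnic differences in disease burden under non-random missingness without census data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Race/ethnicity is often missing from case reports, and probably not at random. Trangucci, Chen and Zelner (2022) identify a selection model for such data through detailed census counts, and regard this requirement as the main limitation of their analysis. We show that variation between areas can replace the census. Suppose that each area has its own case mix and, independently, its own recording probabilities, each the product of an area-wide factor and a race-specific factor. We leave all distributions unspecified and use no instrument, covariate or denominator. Our main theorem is a necessary and sufficient condition on the distribution of the case mix for global identifiability. Identification fails only if that distribution is affinely degenerate or belongs to an explicit family built around the Dirichlet. The classical Dirichlet–beta nonresponse models are therefore exceptional, while log-normal incidence models are not. Under a tail condition, identification extends to any unknown number of missingness factors with unknown loadings. With four or more groups, three cases per area generically suffice, even if cases within an area are arbitrarily dependent. A least-squares estimator attains the locally optimal rate, which is parametric under a rank condition.

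## 1. Introduction

Estimates of racial/ethnic disparities in disease rest on surveillance records, many of which lack race/ethnicity. If the chance that the field is completed depends on its value, the data are not missing at random (NMAR), and complete-case analysis and standard imputation can both be biased. A single table of counts cannot resolve this, because a group with few recorded cases may have had little disease or poor recording.

Trangucci, Chen and Zelner (2022), hereafter TCZ, resolve it with outside information. Their identifiability results require population counts by race/ethnicity within every stratum and area, together with a parametric model for incidence. Their COVID-19 analysis therefore had to use a ten-year-old census, and could not treat categories that the census did not tabulate. They pool areas through a hierarchical model in which the area effects for disease are independent of those for missingness. In their analysis, the role of this hierarchy is to stabilize estimates.

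We ask whether a hierarchy of this kind can itself identify NMAR missingness. Rubin's (1976) conditions for Bayesian ignorability have two parts: missingness at random (MAR), and prior independence between the parameters of the data and those of the mechanism. We drop the first part and read the second as a statement about a population of areas. For a nonparametric class of mechanisms containing both MAR and NMAR members, we determine exactly when the result is identifiable.

### 1.1 Alternative approaches

Hierarchical models for nonignorable categorical nonresponse go back to Stasny (1991), who used beta distributions for a binary outcome. Nandram, Han and Choi (2002) developed a Dirichlet–beta version. These models are parametric, and we know of no earlier account of when their conclusions survive removal of the distributional assumptions.

Other routes to identification use a parametric outcome distribution (Miao, Ding and Geng, 2016) or a shadow variable, which is associated with the missing variable but excluded from the mechanism (d'Haultfœuille, 2010; Li et al., 2023). Our estimating equations resemble shadow-variable equations, with the other cases in an area as auxiliary variables. The usual exclusion restriction is unavailable here, however. Those cases are also incompletely recorded, and they share the area's unobserved mechanism. Independence of mechanisms across environments has also been used to learn causal structure (Guo et al., 2023).

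Mathematically, our problem is deconvolution with unknown noise. Reiersøl (1950) showed that normality is the obstruction to identifying a linear errors-in-variables model, and the Dirichlet plays that role here. The closest results are due to Gassiat, Le Corff and Lehéricy (2022). They identify a multivariate signal up to translation, under a dependence condition, when its Laplace transform has order below two and the noise splits into two independent blocks. Capitao-Miniconi and Gassiat (2023) apply this to signals on a sphere. Theorem 2.3 adapts their use of complex zeros to noise that need not split into blocks. Our main result, Theorem 2.1, has no tail, support or smoothness condition and needs a different method.

### 1.2 Paper roadmap

Section 2 presents the model, the identifiability theorems and the estimator. Section 3 applies them to hierarchical models in current use, and Section 4 discusses the assumptions. The longer proofs are in the appendices.

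## 2. Methods

There are $J\ge2$ race/ethnicity groups and $G$ independent, identically distributed areas. We suppress the area index. Let $\mathbb N=\{0,1,\dots\}$ and let $e_j$ be the $j$th unit vector. Write $|k|=\sum_jk_j$, $x^k=\prod_jx_j^{k_j}$ and $(a)_l=a(a+1)\cdots(a+l-1)$.

An area has a *case mix* $\theta$, with an arbitrary law $\mu$ on the open simplex $\mathcal S=\{x\in(0,1)^J:|x|=1\}$. It also has recording probabilities $p\in(0,1]^J$, whose law we call the *mechanism*. Among its $n$ cases, $Y_j$ belong to group $j$, and $X_j$ of these have their group recorded:

$$Y\mid\theta,p\sim\text{Multinomial}(n,\theta),\qquad X_j\mid Y,\theta,p\overset{\text{ind}}\sim\text{Binomial}(Y_j,p_j),\qquad p\perp\!\!\!\perp\theta. \tag{1}$$

We observe $X$ and $n$. A *pair* consists of a law $\mu$ and a mechanism. Put

$$v_j=\theta_jp_j,\qquad M(k)=\mathbb E\theta^k,\qquad V(k)=\mathbb Ev^k=M(k)\,\mathbb Ep^k .$$

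The law of $X$ determines, and is determined by, the moments $V(k)$ with $|k|\le n$. The law of $v$ is therefore what arbitrarily large areas reveal.

The law of $v$ is also identified under Poisson sampling, where $Y_j\mid\Lambda\sim\text{Poisson}(\Lambda_j)$ independently, $p\perp\!\!\!\perp\Lambda$ and $\theta=\Lambda/|\Lambda|$. In that case the generating function of the recorded and unrecorded counts is the Laplace transform of their intensities, and $v$ is a function of those intensities.

Under either scheme, the expected number of cases in group $j$ is $\mathbb EX_j/\mathbb Ep_j$. Converting it to an incidence requires only the group's total population in the study region.

### 2.1 Modeling missingness that depends on both area and race/ethnicity

We call a mechanism *two-stage* if

$$p_j=Q_0Q_j,\qquad Q_0,Q_1,\dots,Q_J\ \text{independent, with arbitrary laws on }(0,1]. \tag{2}$$

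For example, $Q_j$ may be the local probability that a patient in group $j$ answers the question, and $Q_0$ the probability that the local laboratory transmits the answer. Taking $Q_1=\dots=Q_J=1$ gives MAR with arbitrary area effects. Taking $Q_0=1$ gives independent race-specific effects.

#### 2.1.1 Identifiability properties of the model

Let $\pi_j(k)=M(k+e_j)/M(k)$. This is the probability that the next case in an area belongs to group $j$, given true counts $k$ so far. For a Dirichlet law it follows Johnson's rule (see Zabell, 1982): $\pi_j(k)=(k_j+\alpha_j)/(|k|+\alpha_0)$, with $\alpha_0=\sum_{j\ge1}\alpha_j$.

We say that $\mu$ is of **Dirichlet type** if one linear combination of these equations holds. That is, for some $\alpha_0,\dots,\alpha_J>0$ and some nonzero $c\in\mathbb R^J$,

$$\sum_{j=1}^Jc_j\left\{\frac{\pi_j(k)}{k_j+\alpha_j}-\frac1{|k|+\alpha_0}\right\}=0\qquad\text{for all }k\in\mathbb N^J. \tag{3}$$

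**Theorem 2.1.** *Consider model (1) with two-stage mechanisms, and the following conditions:*

- *(I.a) $\sum_{j\ge1}b_j\theta_j=b_0$ almost surely only if $b_0=b_1=\dots=b_J$. Equivalently, $\operatorname{Cov}(\theta)$ has rank $J-1$.*
- *(I.b) $\mu$ is not of Dirichlet type.*

*(i) Suppose both conditions hold. Then, whatever the mechanism, the law of $v$ determines $\mu$ and the mechanism among all pairs. Moreover, there is a finite $n(\mu)$ such that, for $n\ge n(\mu)$, the law of $X$ determines the joint law of $(Y,X)$.*

*(ii) Suppose either condition fails. Then for some mechanism there is a second pair with the same law of $v$ and a different $\mathbb E\theta$. Moreover, for every $n$ and every mechanism in which $Q_0,\dots,Q_J$ have infinite supports, there is a second pair with the same law of $X$ and a different $\mathbb E\theta$.*

The proof is in Appendices A and B. Competing pairs in (i) are not required to satisfy (I.a) or (I.b). The next result, proved in Appendix C, makes the exceptional family explicit.

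**Proposition 2.2.**

*(a) A law with density $f$ satisfies (3) if and only if $f(x)=g(x)\prod_{j\ge1}x_j^{\alpha_j-1}$, where $g$ is homogeneous of degree $\alpha_0-\sum_{j\ge1}\alpha_j$ on $(0,\infty)^J$ and*

$$\sum_{j\ge1}c_j\{g(z+te_j)-g(z)\}=0\quad\text{for almost all }(z,t)\in(0,\infty)^{J+1}.$$

*(b) For $J=2$, $\mu$ is of Dirichlet type if and only if $\theta_1$ has a density of the form $x^{\alpha_1-1}(1-x)^{\alpha_2-1}\{a_1x+a_2(1-x)\}$, with $\alpha_1,\alpha_2>0$ and $a_1,a_2\ge0$.*

*(c) If (3) holds and $c_j\ne0$, then $\mathbb E\theta_j^{-\alpha_j}=\infty$. Hence (I.b) holds whenever all negative moments of $\theta$ are finite.*

#### 2.1.2 Model intuition

Let $q_j(l)=\mathbb EQ_j^l$, and define

$$\rho_0(l)=\frac{q_0(l+1)}{q_0(1)\,q_0(l)},\qquad \rho_j(l)=\frac{q_j(l)}{q_0(1)\,q_j(l+1)}\quad(j\ge1). \tag{4}$$

Then $\rho_0(0)=1$, $\rho_j(0)=1/\mathbb Ep_j$, and $\mathbb Ep^{k+e_j}/\mathbb Ep^k=\rho_0(|k|)/\rho_j(k_j)$.

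Every case belongs to some group, which gives the *sum rule* $\sum_jM(k+e_j)=M(k)$. In terms of observable moments, it reads

$$\sum_{j=1}^J\rho_j(k_j)V(k+e_j)=\rho_0(|k|)V(k). \tag{5}$$

These equations are linear in $\rho$. We write those with $|k|<n$ as $A_n\rho=0$. The number of equations grows like $n^J$, while there are only $(J+1)n$ unknowns.

We say that the *rank condition* holds at $n$ if $\ker A_n$ is one-dimensional. The law of $X$ then determines $\rho$. It therefore determines $\mathbb Ep^k$ and $M(k)$ for $|k|\le n$, and so the law of $(Y,X)$.

Any other candidate solution can be written as $\phi_j(l)\rho_j(l)$. It solves (5) exactly when

$$\sum_{j=1}^J\phi_j(k_j)M(k+e_j)=\phi_0(|k|)M(k). \tag{6}$$

The mechanism has dropped out, so the rank condition depends on $\mu$ alone. The constant $\phi=\mathbf 1$ always solves (6). An affine relation gives the solution $\phi_j\equiv b_j$. Equation (3) gives the solution $\phi_j(l)=c_j/(l+\alpha_j)$, with $c_0=\sum_{j\ge1}c_j$. The substance of Theorem 2.1 is that uniqueness can fail in no other situation.

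### 2.2 Modeling missingness with many unknown stages

A record may be lost at several points, each affecting the groups unequally. The next theorem allows any finite number of such stages, with unknown effects on each group.

**Theorem 2.3.** *Suppose (I.a) holds, together with the following conditions:*

- *(S.a) $p_j=\prod_{l=1}^LQ_l^{b_{lj}}$, for some finite $L$, vectors $b_l\in[0,\infty)^J$ and independent $Q_l\in(0,1]$.*
- *(S.b) For some finite $C$ and $\kappa$, $\mathbb Ev_j^{-s}\le\exp(Cs^\kappa)$ for all $j$ and all $s\ge1$.*

*Then the law of $v$ determines $\mu$ and the law of $p$ among all pairs satisfying (S.a), whatever their $L$ and $b_l$.*

*Proof.* Mark a competing pair with primes. Merge stages with proportional loadings and add stages equal to one. We may then assume that both pairs use the same nonzero, pairwise nonproportional vectors $b_l$.

Let $f_l(z)=\mathbb EQ_l^z$ and $M(s)=\mathbb E\theta^s$. Since $\theta_j\ge v_j$ and $Q_l^{b_{lj}}\ge v_j$, condition (S.b) makes these functions entire, with $f_l$ of finite order. The same holds for the competitor, and

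$$M(s)\prod_lf_l(b_l\cdot s)=M'(s)\prod_lf'_l(b_l\cdot s),\qquad s\in\mathbb C^J .$$

We claim that $M$ does not vanish identically on any hyperplane $\{b_l\cdot s=z\}$. Suppose it did, and let $s^*$ lie on the hyperplane. By Fourier uniqueness, the complex measure $\theta^{s^*}d\mu$ would have zero image under the projection of $\log\theta$ onto $b_l^\perp$. That map is injective on $\mathcal S$, because $t\mapsto\sum_j\theta_je^{tb_{lj}}$ is strictly increasing. So the measure itself would vanish, which is impossible.

The claim applies equally to $M'$. The factors with index $m\ne l$ also do not vanish identically on the hyperplane, since $b_m\cdot s$ takes the value zero there. Choose a point of the hyperplane at which all these factors are nonzero, and move away from it in the direction $b_l$. This shows that $f_l$ and $f_l'$ vanish to the same order at $z$.

By Hadamard's factorization theorem, $\log(f_l/f'_l)$ is a polynomial. For $z\ge0$ we have $z\,\mathbb E\log Q_l\le\log f_l(z)\le0$, and likewise for $f'_l$, so the polynomial is linear. Hence $M'(s)=\lambda^sM(s)$ for some $\lambda\in(0,\infty)^J$. This forces $\sum_j\lambda_j\theta_j=1$ almost surely, so every $\lambda_j=1$ by (I.a). Thus $\mu'=\mu$, and the moments $\mathbb Ep^k=V(k)/M(k)$ agree. ∎

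### 2.3 Modeling areas with few cases

We return to two-stage mechanisms. For fixed $n$, the system $A_n\rho=0$ does not require cases to be conditionally independent. Let $Y$ have *any* law on $\{y\in\mathbb N^J:|y|=n\}$ and be independent of $p$. For $|k|\le n$, set

$$U_k(y)=\frac{(n-|k|)!}{n!}\prod_jk_j!\binom{y_j}{k_j},\qquad M(k)=\mathbb EU_k(Y),\qquad V(k)=\mathbb EU_k(X).$$

Under (1), these agree with the earlier definitions. In general, the sum rule holds because $|Y|=n$, and $V(k)=M(k)\mathbb Ep^k$ follows from the factorial moments of the binomial. So (5) and (6) remain valid under arbitrary contagion within areas.

**Theorem 2.4.** *Let $n_2=5$, $n_3=4$, and $n_J=3$ for $J\ge4$. At $n=n_J$, the rank condition holds for all laws of $Y$ outside the zero set of a nonzero polynomial. For $n<n_J$ it never holds.*

The proof is in Appendix D. Laws of the form (1) have nonempty interior among all laws of $Y$, so the condition is generic among them as well. When area sizes vary and $p$ is independent of the true counts, one may draw $n$ cases at random from each area that has at least $n$.

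### 2.4 Inference

Fix $n$ and suppose $\mathbb Ep_j\ge\epsilon$ for all $j$. Form $\hat A$ from $A_n$ by replacing each $V(k)$ with the average of $U_k(X)$ over the $G$ areas. Let $\hat\rho$ minimize $\|\hat Az\|$ over vectors $z$ with $z_0(0)=1$ and all entries in $[0,1/\epsilon]$. This is a convex least-squares problem. Its accuracy is governed by a modulus of continuity in the sense of Donoho and Liu (1991):

$$\delta_j(G)=\max\{z_j(0):\ z_0(0)=0,\ \|z\|\le1,\ \|A_nz\|\le G^{-1/2}\}.$$

**Theorem 2.5.**

*(i) For every law of $Y$ and every $G$,*

$$\mathbb E\{\hat\rho_j(0)-1/\mathbb Ep_j\}^2\le C\,\delta_j(G)^2,$$

*where $C$ depends only on $J$, $n$ and $\epsilon$. Under the rank condition, $\delta_j(G)=O(G^{-1/2})$.*

*(ii) In model (1), suppose $\mathbb Ep_i\ge2\epsilon$ for all $i$. Suppose also that the moment vectors up to order $n$ of $\theta,Q_0,\dots,Q_J$ lie at distance at least $\eta>0$ from the relative boundaries of their moment spaces. Then for each $G$ and $j$ there is a second pair, with all $\mathbb Ep_i'\ge\epsilon$, such that every estimator of $1/\mathbb Ep_j$ has mean squared error at least $c\,\delta_j(G)^2$ under one of the two pairs. Here $c>0$ depends only on $J$, $n$, $\epsilon$ and $\eta$.*

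The proof is in Appendix E. The boundary condition holds for some $\eta$ whenever the laws have densities. Neither bound assumes identifiability, so the theorem also gives the cost of being close to an exceptional law.

When $n=2$ in model (1), every solution of the single equation with $k=0$ extends to an element of $\ker A_2$. Then $\delta_j(G)$ does not tend to zero, so two cases per area are not enough.

## 3. Application to existing hierarchical models

### 3.1 Log-normal incidence

Fix an age–sex stratum in the hierarchical model of TCZ. The case mix is $\theta_j\propto\lambda_jE_j$, where $\log\lambda$ is Gaussian with nonsingular covariance and $E_j$ is the population of group $j$.

Suppose the populations are *unobserved*. Treat them as identically distributed across areas, independent of each other and of the area effects, and lying between one and a constant. Take the race-specific missingness effects to be independent, as in the model that TCZ fit, and take the stratum's effect on missingness to be common to all areas.

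Then (2) holds with $Q_0=1$. The case mix has a density, and all its negative moments are finite. By Theorem 2.1 and Proposition 2.2(c), expected case totals by race/ethnicity are globally identified without a census. This remains true when competing models may have arbitrary non-Gaussian area effects satisfying (1) and (2).

### 3.2 Dirichlet–beta models

The models of Stasny (1991) and Nandram, Han and Choi (2002) violate (I.b). At every parameter value and every area size, some other pair fits the data exactly and gives different group totals. The construction in Appendix B provides such a pair with $Q_0=1$.

The failure can occur within the parametric family itself. Let $|\alpha|=|\alpha'|$ and $L_j>\max(\alpha_j,\alpha_j')$. If $\theta\sim\text{Dirichlet}(\alpha)$ and, independently, $p_j\sim\text{Beta}(\alpha'_j,L_j-\alpha'_j)$, then

$$V(k)=\frac1{(|\alpha|)_{|k|}}\prod_{j=1}^J\frac{(\alpha_j)_{k_j}(\alpha'_j)_{k_j}}{(L_j)_{k_j}} .$$

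This is symmetric in $\alpha$ and $\alpha'$. No amount of data separates the following two models.

| $\theta_1$ | $p_1$ | $p_2$ | Share of cases in group 1 |
|---|---|---|---|
| Beta(4, 6) | Beta(6, 1) | Beta(4, 3) | 40% |
| Beta(6, 4) | Beta(4, 3) | Beta(6, 1) | 60% |

## 4. Discussion

### 4.1 Limitations

Independence of $p$ and $\theta$ is a substantive assumption. It may be imposed conditionally on observed characteristics of an area, including its caseload. It cannot simply be removed, because $\theta'=v/|v|$ and $p_j'=|v|$ always reproduce the data under MAR. Some restriction on dependence among the $p_j$ is also needed, since $p$ and $\theta$ could be exchanged if $p$ took values in $\mathcal S$.

Our shared factors act multiplicatively. We do not cover shared effects on the logit scale, which the most general TCZ specification allows.

Precision grows with the number of areas. The method therefore suits many small areas, and not the thirteen large ones in the TCZ application. We have not evaluated it on simulated or real data.

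### 4.2 Conclusion

When recording varies across areas independently of the case mix, the case reports themselves can identify NMAR missingness. For two-stage mechanisms, the only obstructions are affine degeneracy and Dirichlet type. A census is then one of two possible sources of identification, and comparing the two offers a check on the assumptions of each.

## Appendix A. Lemmas for the classification

For $r\in\mathbb N$, let $\mathcal V_r$ be the space of tuples $\psi=(\psi_0,\dots,\psi_J)$ of real sequences satisfying

$$\sum_{j=1}^J\psi_j(k_j)M(k+re_j)=\psi_0(|k|)M(k)\qquad\text{for all }k\in\mathbb N^J. \tag{7}$$

Thus $\mathcal V_1$ is the solution space of (6). Write $\Delta\psi(l)=\psi(l+1)-\psi(l)$. Operations on tuples are componentwise.

The plan is as follows. Commutators of solutions are again solutions. A rescaling argument shows that elements of $\mathcal V_1$ approach a constant fast enough to force certain commutators to vanish. Their vanishing gives a recurrence that we can solve.

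**Lemma A.1.** *If $\psi\in\mathcal V_r$ and $\chi\in\mathcal V_s$, then*

$$[\psi,\chi](l)=\psi(l)\chi(l+r)-\chi(l)\psi(l+s)$$

*defines an element of $\mathcal V_{r+s}$. In particular, $\Delta\psi=[\mathbf 1,\psi]\in\mathcal V_{r+1}$.*

*Proof.* Apply (7) for $\chi$ at $k+re_i$, multiply by $\psi_i(k_i)$, and sum over $i$. This gives

$$\sum_{i\ne j}\psi_i(k_i)\chi_j(k_j)M(k+re_i+se_j)+\sum_j\psi_j(k_j)\chi_j(k_j+r)M(k+(r+s)e_j)=\psi_0(|k|)\chi_0(|k|+r)M(k).$$

The first sum is unchanged when $(\psi,r)$ and $(\chi,s)$ are exchanged. Subtract the exchanged identity. ∎

**Lemma A.2.** *If $\psi\in\mathcal V_r$ and $\psi(l)=O(l^{-r-1/2})$, then $\psi=0$.*

*Proof.* We use induction on $r$. For $r=0$, fix $k_j$ in (7) and send the other coordinates to infinity. This gives $\psi_j=0$ for $j\ge1$, and then $\psi_0=0$.

For $r\ge1$, put $\Psi(l)=-\sum_{i\ge l}\psi(i)$. Then $\Delta\Psi=\psi$ and $\Psi(l)=O(l^{-(r-1)-1/2})$. Let

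$$F(k)=\sum_{j\ge1}\Psi_j(k_j)M(k+(r-1)e_j)-\Psi_0(|k|)M(k).$$

The sum rule and (7) give $\sum_iF(k+e_i)=F(k)$. Iterating $m$ times gives

$$F(k)=\mathbb E\Big[\theta^k\Big\{\sum_{j\ge1}\theta_j^{r-1}\Psi_j(k_j+Z_j)-\Psi_0(|k|+m)\Big\}\Big],$$

where $Z\mid\theta\sim\text{Multinomial}(m,\theta)$. As $m\to\infty$, each $Z_j\to\infty$ in probability, so $F=0$. Hence $\Psi\in\mathcal V_{r-1}$, and $\Psi=0$ by induction. ∎

### A.1 Rescaled solutions

Let $K=\mathcal S\cap\operatorname{supp}\mu$. Call $\omega\in(0,\infty)^J$ *regular* if $x^\omega$ has a unique maximizer $x(\omega)$ on $\operatorname{supp}\mu$. The maximizer lies in $K$. We use three facts.

**(R1)** Almost every $\omega$ is regular, because the logarithm of each maximizer is a subgradient of the finite convex function $\omega\mapsto\max_x\omega\cdot\log x$. The regular set is a cone, so it also has full measure in every slice $\{\omega_j=t\}$. On this set, $x(\cdot)$ is continuous and invariant under scaling.

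**(R2)** Each $y\in K$ is regular with $x(y)=y$, by Gibbs' inequality. Consequently, if $\omega$ is regular, then so is $s\omega+t\,x(\omega)$ for $s>0$ and $t\ge0$, with the same maximizer.

**(R3)** If $k/n\to\omega$ and $\omega$ is regular, then $M(k+re_j)/M(k)\to x_j(\omega)^r$. Indeed, $x^{k/n}\to x^\omega$ uniformly on the closed simplex, so the probability measures $\theta^kd\mu/M(k)$ concentrate at $x(\omega)$.

In the rest of this appendix, $n$ is a scaling parameter. Let $\|\psi\|_I$ be the maximum of $|\psi_j(l)|$ over $0\le j\le J$ and integers $l\in I$. Put $\|\psi\|_n=\|\psi\|_{[n,4Jn]}$.

**Lemma A.3.** *Let $r\ge1$.*

*(a) For each $L\ge1$ there is a constant $C$ such that $\|\psi\|_{[n/L,Ln]}\le C\|\psi\|_n$ for all $\psi\in\mathcal V_r$ and all $n\ge2JL$.*

*(b) Suppose $\psi^{(n)}\in\mathcal V_r$ and $\|\psi^{(n)}\|_n\le1$ along a sequence $n\to\infty$. Then a subsequence of $u^{(n)}(t)=\psi^{(n)}(\lfloor nt\rfloor)$ converges locally uniformly on $(0,\infty)$ to a continuous $g$ satisfying*

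$$\sum_{j\ge1}g_j(\omega_j)\,x_j(\omega)^r=g_0(|\omega|)\qquad\text{for all regular }\omega. \tag{8}$$

*(c) For each $\psi\in\mathcal V_r$ there is a constant $C$ such that $n\|\Delta\psi\|_n\le C\|\psi\|_n$ for all large $n$.*

*Proof.* Put $w_j(k)=M(k+re_j)/M(k)\le1$, so that (7) reads $\sum_{j\ge1}\psi_j(k_j)w_j(k)=\psi_0(|k|)$. Since $\mu(\mathcal S)=1$, there is $\gamma>0$ with $M(k)\ge\gamma^{|k|}$ for all $k$. Log-convexity of $M$ in $k_j$ then gives

$$w_j(k)\ge M(k)^{r/k_j}\ge\gamma^{r|k|/k_j}\qquad(k_j\ge1).$$

(a) Let $m\ge4Jn$ be an integer and let $B=\|\psi\|_{[n,m]}$. Each integer in $[m,2m]$ is a sum of $J$ integers in $[n,m]$. Hence $|\psi_0|\le JB$ on $[n,2m]$.

Next take $j\ge1$ and $n/(2JL)\le l\le3m/2$. Set $k_j=l$ and all other coordinates equal to $n$. Then $|k|\in[n,2m]$ and $|k|/l\le1+2J^2L$, so solving (7) for $\psi_j(l)$ gives $|\psi_j(l)|\le CB$.

Finally, each integer in $[n/L,n]$ is a sum of $J$ integers that are at least $n/(2JL)$, which bounds $\psi_0$ there. Thus $\|\psi\|_{[n/L,3m/2]}\le C'B$. A bounded number of iterations proves (a).

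(b) By (a), we may pass to a subsequence that converges weak-$*$ in $L^\infty$ on every compact interval. Let $t_n\to t>0$. For $y=(y_2,\dots,y_J)\in[1,2]^{J-1}$, take $k=(\lfloor nt_n\rfloor,\lfloor ny_2\rfloor,\dots,\lfloor ny_J\rfloor)$. Integrating (7) over $y$ gives

$$u_1^{(n)}(t_n)\int w_1(k)\,dy=\int\psi_0^{(n)}(|k|)\,dy-\sum_{j\ge2}\int u_j^{(n)}(y_j)\,w_j(k)\,dy .$$

By (R1) and (R3), $w_j(k)$ converges in $L^1(dy)$ to the positive function $x_j(t,y)^r$. So the integral on the left has a positive limit, and the sum on the right converges. In the remaining term, the integral over $y_2$ is an integral of $u_0^{(n)}$ over an interval whose endpoints converge. That term therefore converges too.

Thus $u_1^{(n)}(t_n)$ has a limit depending only on $t$, for every sequence $t_n\to t$. This implies locally uniform convergence to a continuous function. The same argument applies to $u_2^{(n)},\dots,u_J^{(n)}$.

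For $u_0^{(n)}$, fix $x\in K$ and use (7) with $|k|=\lfloor nt_n\rfloor$ and $k/n\to tx$. Equation (8) then follows from (R3).

(c) Suppose not. Then $\|\psi\|_n/(n\|\Delta\psi\|_n)\to0$ along a sequence. Apply (b) to $\Delta\psi/\|\Delta\psi\|_n\in\mathcal V_{r+1}$. The limit has supremum norm one on $[1,4J]$. By telescoping and (a), its integral over every compact interval is zero. This is a contradiction. ∎

**Lemma A.4.** *Under (I.a), every continuous solution of (8) with $r=1$ has the form $g_j(t)=b+c_j/t$ for $0\le j\le J$, with $b$ independent of $j$.*

*Proof.* Solutions are preserved by dilation, and hence by multiplicative mollification. Functions of the stated form make up a finite-dimensional, and so closed, space. We may therefore assume that $g$ is smooth.

Fix a regular $\omega$ and write $x=x(\omega)$. By (R2),

$$\sum_{j\ge1}x_j\,g_j(s\omega_j+tx_j)=g_0(s|\omega|+t)\qquad(s>0,\ t\ge0).$$

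Put $H_j(t)=t^{J+1}g_j^{(J)}(t)$, $z_j=x_j/\omega_j$ for $j\ge1$, and $z_0=1/|\omega|$. Taking all derivatives of order $J$ at $(s,t)=(1,0)$ gives

$$\sum_{j\ge1}z_j^mH_j(\omega_j)=z_0^mH_0(|\omega|),\qquad m=1,\dots,J+1 .$$

Partition $\{0,\dots,J\}$ according to the values of $z_j$. By the Vandermonde determinant, each block $B$ satisfies

$$\sum_{j\in B\setminus\{0\}}H_j(\omega_j)-\mathbb 1\{0\in B\}H_0(|\omega|)=0. \tag{9}$$

Some partition occurs on a cone $\Omega$ of positive measure. At each Lebesgue density point of $\Omega$, all derivatives of the left side of (9) vanish, and these points contain a full ray. If $0\notin B$, first derivatives show that $H_j$ is constant for $j\in B$. If $0\in B$, the derivative $\partial_1\partial_2$ gives $H_0''=0$, and then $\partial_j^2$ gives $H_j''=0$ for $j\in B$. Integrating,

$$g_j(t)=\sum_{m=0}^{J-1}b_{jm}t^m+a_j\log t+c_j/t,$$

where $a_j=0$ unless $j$ is in the block of $0$. We now replace $\omega$ by $u\omega$ in (8) and compare the linearly independent functions of $u$.

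The coefficient of $\log u$ gives $\sum_{j\ge1}a_jx_j=a_0$ on $K$. By (I.a), all the $a_j$ equal some $a$. Suppose $a\ne0$. Then there is only one block, so $x(\omega)=\omega/|\omega|$ on $\Omega$. The constant term makes $\sum_jx_j\log x_j$ affine on a subset of $\mathcal S$ of positive measure. This is impossible because its Hessian is positive definite. So $a=0$, and the constant term and (I.a) show that all the $b_{j0}$ are equal.

For $m\ge1$, the coefficient of $u^m$ gives

$$\sum_{j\ge1}b_{jm}\,\omega_j^m\,x_j(\omega)=b_{0m}|\omega|^m.$$

As regular $\omega$ tend to $e_j$, we have $x_j(\omega)\to\bar x_j:=\sup_Kx_j$. Hence $b_{jm}\bar x_j=b_{0m}$. Suppose $b_{0m}\ne0$. Taking $\omega=x\in K$ gives $\sum_jx_j^{m+1}/\bar x_j=1$. Each term is at most $x_j$, with equality only if $x_j=\bar x_j$. So $K$ is a single point, contrary to (I.a). Therefore $b_{jm}=0$ for all $j$ and all $m\ge1$. ∎

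### A.2 Solving the linear system

Let $\mathcal T=\{v\in(0,\infty)^J:|v|<1\}$. Given real numbers $\alpha_0,\dots,\alpha_J$, define measures on $\mathcal T$ as follows, with $t\in(0,1)$:

- For $j\ge1$, $\nu_j$ is the image of $\theta_jt^{\alpha_j-1}\,d\mu\,dt$ under the map that multiplies the $j$th coordinate of $\theta$ by $t$.
- $\nu_0$ is the image of $t^{\alpha_0-1}\,d\mu\,dt$ under $(\theta,t)\mapsto t\theta$.

Their moments are

$$\int v^kd\nu_j=M(k+e_j)\int_0^1t^{k_j+\alpha_j-1}dt,\qquad\int v^kd\nu_0=M(k)\int_0^1t^{|k|+\alpha_0-1}dt. \tag{10}$$

**Lemma A.5.** *Let $c_0=\sum_{j\ge1}c_j$, and suppose $\alpha_j>0$ whenever $c_j=0$. If the equation in (3) holds whenever $\min_jk_j$ is large enough, then*

$$\sum_{j\ge1}c_j\nu_j=c_0\nu_0. \tag{11}$$

*Moreover, all the $\alpha_j$ are positive and (3) holds for every $k$.*

*Proof.* Choose $k^*$ with large coordinates. By (10), the two sides of (11), multiplied by $v^{k^*}$, are finite signed measures on a bounded set with the same moments. They are therefore equal, which proves (11).

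Suppose $c_j\ne0$ with $j\ge1$. Take $k_j=0$ and the other coordinates large. Then $v^k$ is integrable for every $\nu_i$ with $i\ne j$. By (11) it is integrable for $\nu_j$, so $\alpha_j>0$. Taking $k=0$ now gives $\alpha_0>0$ in the same way. Integrating $v^k$ against (11) gives (3). ∎

**Theorem A.6.** *Under (I.a) and (I.b), $\mathcal V_1$ is spanned by $\mathbf 1$.*

*Proof.* Let $\phi\in\mathcal V_1$.

*Step 1: decay.* Let $D(n)=\min_b\|\phi-b\mathbf 1\|_n$, attained at $b_n$. We claim that $D(2n)\le2^{-3/4}D(n)$ for all large $n$.

Suppose this fails along a sequence. Then $D(n)>0$ along it, by Lemma A.3(a). By Lemmas A.3(b) and A.4, a subsequence of the rescalings of $(\phi-b_n\mathbf 1)/D(n)$ converges to a tuple $b+c_j/t$. Its distance from the multiples of $\mathbf 1$ is one on $[1,4J]$, and hence one half on $[2,8J]$. So $D(2n)/D(n)\to1/2$, a contradiction.

The windows for $n$ and $2n$ overlap, so $|b_{2n}-b_n|\le D(n)+D(2n)$. Summing over powers of two shows that $\phi(l)-b\mathbf 1=O(l^{-3/4})$ for some $b$. Subtract this constant from $\phi$. Repeated use of Lemma A.3(c) then gives

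$$\Delta^a\phi(l)=O(l^{-a-3/4})\qquad\text{for each }a\in\mathbb N.$$

*Step 2: vanishing commutators.* By Lemma A.1, $[\phi,\Delta^a\phi]\in\mathcal V_{a+2}$. Also,

$$[\phi,\Delta^a\phi](l)=\phi(l)\Delta^{a+1}\phi(l)-\Delta^a\phi(l)\{\phi(l+a+1)-\phi(l)\}=O(l^{-a-5/2}).$$

By Lemma A.2, this commutator is zero. So each component $f=\phi_j$ satisfies

$$f(l)\,\Delta^af(l+1)=\Delta^af(l)\,f(l+a+1)\qquad(a,l\in\mathbb N). \tag{12}$$

*Step 3: the recurrence.* For $a=1$, equation (12) reads

$$2f(l)f(l+2)=f(l+1)\{f(l)+f(l+2)\}.$$

If two adjacent values of $f$ are nonzero, then all later values are nonzero, and $1/f$ is affine from that point on. Since $f\to0$, we get $f(l)=c/(l+\alpha)$ for all large $l$.

Now suppose that no two adjacent values are nonzero. If $f(l)$ and $f(l+a)$ were consecutive nonzero values, then $f(l+a+1)=0$, and (12) would read $-af(l)f(l+a)=0$. So $f$ has at most one nonzero value.

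In either case, $\phi_j(l)=c_j/(l+\alpha_j)$ for all large $l$, where we set $\alpha_j=1$ if $c_j=0$.

*Step 4: conclusion.* Multiply (6) by $n/M(k)$ and let $k/n\to x\in K$. By (R2) and (R3), $c_0=\sum_{j\ge1}c_j$. If $(c_1,\dots,c_J)\ne0$, Lemma A.5 shows that $\mu$ is of Dirichlet type, contrary to (I.b). So $\phi$ is eventually zero, and Lemma A.2 gives $\phi=0$. ∎

## Appendix B. Proof of Theorem 2.1

**Part (i).** A competing pair with the same law of $v$ gives a solution $\rho'$ of (5) with $\rho'_0(0)=1$. Then $\rho'/\rho\in\mathcal V_1$, so $\rho'=\rho$ by Theorem A.6. All moments of $p$ agree, and then so do those of $\theta$. Both vectors are bounded, so their laws agree.

For the second statement, let $\mathcal K_n$ be the solution space of (6) restricted to $|k|<n$. For $n\ge2$, the restriction map $\mathcal K_{n+1}\to\mathcal K_n$ is injective. Indeed, the equation at $k=(n-1)e_1+e_2$ determines $\phi_0(n)$, and the equation at $k=ne_j$ then determines $\phi_j(n)$. The dimensions therefore stabilize, and from then on the restriction maps are bijections. So for large $n$, every element of $\mathcal K_n$ extends to an element of $\mathcal V_1$, and the rank condition holds.

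**Part (ii).** We use de Finetti's theorem in the following form: a nonnegative array on $\mathbb N^J$ that equals one at $0$ and satisfies the sum rule is the moment array of a law on the closed simplex.

We first find a bounded $\phi\in\mathcal V_1$ whose values $\phi_0(0),\dots,\phi_J(0)$ are not all equal. If (I.a) fails, take $\phi_j\equiv b_j$. If (I.b) fails, take $\phi_j(l)=c_j/(l+\alpha_j)$. This works unless all the ratios $c_j/\alpha_j$, $0\le j\le J$, coincide.

If they coincide, then $\alpha_0=\sum_{j\ge1}\alpha_j$, and (3) says that the array

$$M(k)\,(\alpha_0)_{|k|}\prod_{j\ge1}\frac{(\alpha_j/\alpha_0)^{k_j}}{(\alpha_j)_{k_j}}$$

satisfies the sum rule. It therefore equals $\mathbb E\xi^k$ for some $\xi$ on the closed simplex. Taking $k=le_j$ shows that $\mathbb E\xi_j^l$ is at most $(\alpha_j/\alpha_0)^l$ times a polynomial in $l$. Hence $\xi_j\le\alpha_j/\alpha_0$, and equality holds because $|\xi|=1$. So $\mu$ is Dirichlet, and we may use $c=e_1-e_2$ instead.

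For small $\tau\ne0$, define

$$h_j(l)=\prod_{i<l}\{1+\tau\phi_j(i)\},\qquad M'(k)=M(k)\,\frac{\prod_{j\ge1}h_j(k_j)}{h_0(|k|)} .$$

By (6), the positive array $M'$ satisfies the sum rule. It is therefore the moment array of a law $\mu'$. The mean of $\mu'$ differs from that of $\mu$, because the $h_j(1)$ are not all equal. The observable moments are unchanged if the new mechanism has moments

$$q_0'=q_0h_0,\qquad q_j'=q_j/h_j\quad(j\ge1). \tag{13}$$

We can satisfy (13) at all orders as follows.

- In the degenerate case, take every $Q_j\le1/2$, and set $Q_0'=(1+\tau b_0)Q_0$ and $Q_j'=Q_j/(1+\tau b_j)$.
- In the Dirichlet-type case, $h_j(l)=(\alpha_j')_l/(\alpha_j)_l$ with $\alpha'_j=\alpha_j+\tau c_j$. For a large $L$ and $j\ge1$, take $Q_j\sim\text{Beta}(\alpha'_j,L-\alpha'_j)$ and $Q'_j\sim\text{Beta}(\alpha_j,L-\alpha_j)$. For $j=0$, exchange these two choices.

In both cases $v'$ has the law of $v$. Since $\theta'_j\ge v'_j>0$, this also shows that $\mu'$ is carried by $\mathcal S$.

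Finally, fix $n$ and suppose each $Q_j$ has infinite support. No nonzero polynomial vanishes on that support. So $(q_j(1),\dots,q_j(n))$ is interior to the convex hull of $\{(t,\dots,t^n):0<t\le1\}$. For small $\tau$, the perturbed vectors (13) remain in that hull, and so are moment vectors of laws on $(0,1]$. The resulting pair has the same $V(k)$ for $|k|\le n$. When $c_0=0$, the variable $Q_0$ is unchanged and needs no support condition. ∎

## Appendix C. Proof of Proposition 2.2

By (10) and Lemma A.5, condition (3) is equivalent to (11).

(a) Define $g$ on $\mathcal S$ by the stated formula, and extend it homogeneously with the stated degree. Let $W(v)=\prod_{j\ge1}v_j^{\alpha_j-1}$. The maps defining $\nu_j$ and $\nu_0$ have Jacobians $\theta_j$ and $t^{J-1}$. So these measures have densities $W(v)\,g(v+(1-|v|)e_j)$ and $W(v)\,g(v)$. Thus (11) is the stated equation on $\{|z|+t=1\}$, and homogeneity extends it to almost all $(z,t)$.

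(b) Densities of the stated form satisfy (a) with $g(z)=a_1z_1+a_2z_2$ and $c=(a_2,-a_1)$.

Conversely, assume (3). Write $B_j=k_j+\alpha_j$ and $B_0=|k|+\alpha_0$. If $c_2=0$, then $\pi_1=B_1/B_0$. If $c_1=0$, then $\pi_2=B_2/B_0$. If $c_1+c_2=0$, then $\pi_1=B_1/(B_1+B_2)$. Each of these gives the moments of a beta law.

Otherwise, put $d=\alpha_0-\alpha_1-\alpha_2$ and $L=c_1B_2-c_2B_1$. Solving (3) together with $\pi_1+\pi_2=1$ gives

$$\pi_1L=B_1(L-c_2d)/B_0,\qquad\pi_2L=B_2(L+c_1d)/B_0 .$$

The identity $\pi_1(k)\pi_2(k+e_1)=\pi_2(k)\pi_1(k+e_2)$ then yields

$$(L-c_2d)(L-c_2+c_1d)(L+c_1)=(L+c_1d)(L+c_1-c_2d)(L-c_2).$$

Since $L$ takes infinitely many values, this is a polynomial identity. At $L=0$ it gives $c_1c_2(c_1+c_2)\,d(d-1)=0$, so $d\in\{0,1\}$.

Now apply the formula for $\pi_1$ at $k=(l,0)$. For all large $l$, it shows that $\mathbb E\theta_1^l$ is a fixed multiple of the $l$th moment of

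$$x^{\alpha_1-1}(1-x)^{\alpha_2-1}\{c_1(1-x)-c_2x\}^d.$$

These moments determine a finite signed measure on $(0,1)$, so $\theta_1$ has a density of the stated form.

(c) Say $c_1\ne0$. Formula (10) also holds for real $k$. Take $k_1=-\alpha_1$ and all other coordinates equal to $\alpha_1$. The integral against $\nu_1$ is infinite. If $\mathbb E\theta_1^{-\alpha_1}$ were finite, all the other integrals would be finite, contradicting (11). ∎

## Appendix D. Proof of Theorem 2.4

The system has $(J+1)n$ unknowns and $\binom{n-1+J}{J}$ equations. For $n<n_J$ the difference is at least two, so the rank condition fails.

Let $n=n_J$. By the sum rule, the coefficients of (6) are linear in the values $M(k)$ with $|k|=n$, which are fixed positive multiples of $\mathbb P(Y=k)$. It suffices to exhibit one nonnegative choice of these values for which all solutions are multiples of $\mathbf 1$. Some minor of order $(J+1)n-1$ is then a nonzero homogeneous polynomial.

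Subtract a multiple of $\mathbf 1$ so that $\phi_0(n-1)=0$, and put $u_j=\phi_j(0)$ for $j\ge1$. In each example below we show that $u=0$, and that $\phi_1(1)$ or $\phi_1(1)+\phi_2(1)$ vanishes.

This is enough. The equations at $k=e_j$ then give $\phi_0(1),\dots,\phi_J(1)$ a common sign, so they all vanish. The injectivity argument of Appendix B then gives $\phi=0$, because the entries it divides by are positive in each example.

**Case $J\ge4$.** Set $M=1$ at each $3e_i$, at each sum of three distinct unit vectors, and at $2e_1+e_2$. Set $M=0$ at the other indices of order three.

For distinct $i,l$ with $\{i,l\}\ne\{1,2\}$, the equation at $e_i+e_l$ is $u_i+u_l=\sum_ju_j$. The three pairs within $\{1,3,4\}$ and the pairs $\{3,l\}$ show that every $u_i$ is half of this sum. Hence $u=0$. The equation at $e_1+e_2$ then gives $\phi_1(1)=0$.

**Case $J=3$.** Set $M=1$ at each $4e_i$, at $(2,1,1)$ and at $(1,2,1)$. Set $M=0$ at the other indices of order four. The equations at $(2,1,0)$, $(2,0,1)$ and $(0,2,1)$ give $u=0$. The equation at $(1,1,1)$ gives $\phi_1(1)+\phi_2(1)=0$.

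**Case $J=2$.** Take $(M(5,0),M(4,1),\dots,M(0,5))=(1,1,0,0,1,2)$. The next three levels are $(2,1,0,1,3)$, $(3,1,1,4)$ and $(4,2,5)$. Write $s=\phi_0(3)$. The equations give, in turn:

- at $(3,1)$ and $(1,3)$, $\phi_1(3)=\phi_2(3)=0$;
- at $(2,1)$ and $(1,2)$, $\phi_1(2)=\phi_2(2)=s$;
- at $(3,0)$ and $(0,3)$, $u_2=3s$ and $u_1=4s$;
- at $(2,0)$ and $(0,2)$, $6s=4\phi_0(2)$ and $8s=5\phi_0(2)$.

So $s=\phi_0(2)=0$ and $u=0$. The equation at $(1,1)$ gives $\phi_1(1)+\phi_2(1)=0$. ∎

## Appendix E. Proof of Theorem 2.5

Write $A=A_n$. Log-convexity gives $q_j(1)\le q_j(l+1)/q_j(l)\le1$, so all entries of $\rho$ lie in $[1,1/\epsilon]$.

**Part (i).** Since $\|\hat A\hat\rho\|\le\|\hat A\rho\|$ and $A\rho=0$,

$$\|A(\hat\rho-\rho)\|\le\|\hat A-A\|\,(\|\hat\rho\|+\|\rho\|).$$

For a suitable constant $C$, both vectors $\pm(\hat\rho-\rho)/\{C(1+\sqrt G\|\hat A-A\|)\}$ are therefore feasible in the definition of $\delta_j(G)$. Each $U_k$ lies in $[0,1]$, so $G\,\mathbb E\|\hat A-A\|^2$ is bounded. This proves the risk bound.

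Under the rank condition, $A$ is injective on $\{z:z_0(0)=0\}$. Hence $\delta_j(G)=O(G^{-1/2})$.

**Part (ii).** All constants below depend only on $J$, $n$, $\epsilon$ and $\eta$. Let $z$ attain $\delta_j(G)$, and put $\rho'=\rho+\tau z$ for a small $\tau>0$. Invert (4) with $q_0'(1)=q_0(1)$ to obtain $q_i'(l)=q_i(l)+O(\tau)$ for $l\le n$. For small $\tau$, these are the moments of a two-stage mechanism $p'$ with all $\mathbb Ep'_i\ge\epsilon$.

Let $M''(k)=V(k)/\mathbb Ep'^k$. Then $M''=M+O(\tau)$, and

$$\sum_iM''(k+e_i)-M''(k)=\frac{\tau\,(Az)(k)}{\rho_0'(|k|)\,\mathbb Ep'^k}=O(\tau G^{-1/2}).$$

Project $M''$ onto the affine space defined by the sum rule and $M(0)=1$, which is the affine hull of the moment space of $\theta$. The projection is $M'=M''+O(\tau G^{-1/2})$. For small $\tau$ it is within $\eta$ of $M$, so it is the moment vector of a law on $\mathcal S$.

The new pair has $V'=V+O(\tau G^{-1/2})$, and its target $1/\mathbb Ep_j'$ differs from $1/\mathbb Ep_j$ by $\tau\delta_j(G)$. The probabilities $\mathbb P(X=k)$ are linear in $V$. They also satisfy

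$$\mathbb P(X=k)\ge M(k)\;\mathbb E\big[Q_0^{|k|}(1-Q_0)^{n-|k|}\big]\prod_{i\ge1}q_i(k_i).$$

Each factor is the mean of a nonzero nonnegative polynomial, so the boundary condition bounds it below by a positive constant.

The Kullback–Leibler divergence between the two laws of all $G$ areas is therefore $O(\tau^2)$. Fix $\tau$ small enough that it is at most one. Le Cam's two-point bound (Tsybakov, 2009, Theorem 2.2) completes the proof. ∎
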